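\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rdet}{rdet}

\title{Gaudin Algebras, Capelli Operators and the Local Rule for RSK}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brochier, Gordon and White that the eigenlines of the inhomogeneous Gaudin algebras on $\CC[\Mat_{r\times n}]$ travel from the monomial basis to the Gelfand-Tsetlin basis according to the Robinson-Schensted-Knuth correspondence. The proof uses neither crystals nor moduli spaces of curves. Along a suitable path the spectral problem changes one matrix entry at a time, and each change obeys Fomin's local rule because a certain tridiagonal matrix keeps its number of negative eigenvalues.
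\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\cP=\CC[\Mat_{r\times n}]=\CC[x_1,\dots,x_r]^{\otimes n}$. The inhomogeneous Gaudin algebras $\cA(z;q)$ are commutative algebras which act on $\cP$, with parameters $z\in\CC^n$ and $q\in\CC^r$. When $z$ and $q$ are real and strictly increasing, they split $\cP$ into eigenlines. These lines have two natural limits:
\begin{itemize}
\item when $z\to\infty$ they become the lines spanned by monomials, which are indexed by $\Mat_{r\times n}(\NN)$;
\item when $z$ and $q$ collapse to $0$ in a nested fashion they become the Gelfand-Tsetlin lines for $\gl_r\oplus\gl_n$, which are indexed by pairs of semistandard tableaux of equal shape.
\end{itemize}
The main theorem of Brochier, Gordon and White \cite{BGW} says that the resulting bijection is the Robinson-Schensted-Knuth (RSK) correspondence. They deduce from it that the Calogero-Moser cells of a symmetric group are its Kazhdan-Lusztig cells. We give a new proof of the main theorem, for all $r$, $n$ and all matrices. We have nothing to add to the deduction about cells.

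\subsection{}
The argument of \cite{BGW} rests on the work of Halacheva, Kamnitzer, Rybnikov and Weekes \cite{HKRW}. That work extends the algebras over a moduli space of stable curves, makes their spectra into crystals, and proves that transport respects tensor products of crystals. To run an induction on $n$, \cite{BGW} then constructs a homotopy in a space of limit subalgebras, which are identified by means of a theorem of Knop and a comparison of Hilbert series. The parameter space has since been compactified by Ilin, Kamnitzer and Rybnikov \cite{IKR}. Kamnitzer and Rybnikov \cite{KR} have computed the monodromy over it for every semisimple Lie algebra, again using the crystals of \cite{HKRW}.

\subsection{}
Our proof needs none of this. Its model is the case $r=n=2$, where one has to follow the eigenlines of
\[
\det(x_{ij})\det(\partial_{ij})-\tau\,x_{11}\partial_{11}
\]
as $\tau$ falls from $\infty$ to $0$. On the monomials with given row and column sums this operator is an irreducible symmetric tridiagonal matrix, so its eigenvalues never cross. Number them upwards from $0$. At $\tau=\infty$ the monomial $x^A$ has number $\min(A_{12},A_{21})$, and at $\tau=0$ the component of highest weight $\lambda$ has number $\lambda_2$. So $\lambda_2=\min(A_{12},A_{21})$, which is RSK.

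The general case takes two steps. If the $z_j$ and the $q_i$ have widely separated sizes, then to leading order the generators of $\cA(z;q)$ are Capelli operators of upper left submatrices, and they change only when one of the products $q_iz_j$ passes from large to small. During such a passage each eigenline determines some tridiagonal matrices of corank one. Counting their negative eigenvalues before and after gives the local rule for RSK at the entry $(i,j)$.

\subsection{}
Besides textbook representation theory of $\gl_r$, we quote the determinantal generators of $\cA(z;q)$ and the Capelli identity of Mukhin, Tarasov and Varchenko \cite{MTV}. We also quote the facts in \ref{facts}, which are needed to state the theorem and say nothing about which tableaux arise.

Several ideas are borrowed. The local rule is due to Fomin \cite{Fo}; see \cite{Ho} for the cell-by-cell form of RSK and its history. Growth diagrams entered the monodromy of the homogeneous Gaudin model through work of Speyer \cite{Sp} and White \cite{Wh}. Taking leading terms at widely separated parameters is how the Gelfand-Tsetlin limit arises in \cite{Ry}. Lemma~\ref{baxter} is a form of Baxter's equation, obtained by Sklyanin's method of separation of variables \cite{Sk}. The count in Proposition~\ref{toggle} is in the tradition of the oscillation theorems of Stieltjes and Klein, whose discrete form is treated in \cite{At}. For a different spectral realisation of RSK for permutations, using the degenerate affine Hecke algebra, see Stern \cite{St}.

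\subsection{}
Sections 2 and 3 fix notation and describe the eigenlines and their limits. The theorem is stated in Section 4. Section 5 treats a single passage, and Section 6 puts the passages together.

\section{Setup}

\subsection{Notation}
Let $[i]=\{1,\dots,i\}$, and call the elements of $[r]\times[n]$ \emph{cells}. The ring $\cP$ has a variable $x_{ij}$ for each cell, and a basis of monomials $x^A$ with $A\in\Mat_{r\times n}(\NN)$. We give it the inner product for which $x_{ij}$ is adjoint to $\partial_{ij}=\partial/\partial x_{ij}$. All limits and estimates are taken in the finite dimensional space $\cP_N$ of homogeneous polynomials of a fixed degree $N$.

For partitions we write $\mu\prec\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. We identify a semistandard tableau with entries in $[r]$ with the chain $\lambda^{(1)}\prec\dots\prec\lambda^{(r)}$, where $\lambda^{(i)}$ is the shape filled by the entries $\le i$.

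\subsection{The RSK correspondence}\label{rsk}
Read $A\in\Mat_{r\times n}(\NN)$ column by column, each from top to bottom, and at the cell $(i,j)$ row-insert $A_{ij}$ copies of the letter $i$. Let $\lambda^{ij}=\lambda^{ij}(A)$ be the shape filled by the letters $\le i$ once $j$ columns have been read. The insertion and recording tableaux are
\[
P(A)=(\lambda^{1n}\prec\dots\prec\lambda^{rn}),\qquad Q(A)=(\lambda^{r1}\prec\dots\prec\lambda^{rn}).
\]
Clearly $|\lambda^{ij}|=\sum_{a\le i,\,b\le j}A_{ab}$. For $i,j\ge2$, the shapes $\rho=\lambda^{i-1,j-1}$, $\mu=\lambda^{i-1,j}$, $\nu=\lambda^{i,j-1}$ and $\lambda=\lambda^{ij}$ satisfy Fomin's \emph{local rule}
\begin{equation}\label{eq:rule}
\lambda_s-\max(\mu_s,\nu_s)=\min(\mu_{s-1},\nu_{s-1})-\rho_{s-1}\qquad(s\ge2).
\end{equation}
Indeed, while column $j$ is read, every row of the tableau receives its letters in weakly increasing order. In row $s-1$ the letters $i$ start in positions $\rho_{s-1}+1,\dots,\nu_{s-1}$, and those in positions $\le\mu_{s-1}$ are bumped. The right side counts them. They enter row $s$ when the letters $\le i$ fill $\max(\mu_s,\nu_s)$ boxes of it, and each adds one such box.

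\subsection{Shapes}\label{shapes}
Let $V^i_\lambda$ be the irreducible $\gl_i$-module of highest weight $\lambda$. We use Howe duality, the branching rule and the Pieri rule, for which see \cite{GW}. Howe duality is the decomposition of $\gl_i\oplus\gl_j$-modules
\[
\cP^{ij}:=\CC[x_{ab}:a\le i,\ b\le j]=\bigoplus_\lambda V^i_\lambda\otimes V^j_\lambda,
\]
where $\lambda$ has at most $\min(i,j)$ parts. We say that a vector or line in $\cP$ has \emph{shape $\lambda$ at $(i,j)$} if it lies in $V^i_\lambda\otimes V^j_\lambda\otimes\CC[\text{other variables}]$.

The branching rule says that $V^i_\lambda$ restricts to $\bigoplus_{\mu\prec\lambda}V^{i-1}_\mu$. The shape at $(i-1,j)$ is the isotypic type for $\gl_{i-1}\subset\gl_i$ acting on $\cP^{ij}$. So if a line has shape $\lambda$ at $(i,j)$ and shape $\mu$ at $(i-1,j)$, then $\mu\prec\lambda$. The same holds for $(i,j-1)$.

Repeated branching splits $V^r_\lambda$ into \emph{Gelfand-Tsetlin lines} $G_S$, indexed by the tableaux $S$ of shape $\lambda$, and likewise for $V^n_\lambda$. The shapes of $G_S\otimes G_T\subset\cP$ at $(1,n),\dots,(r,n)$ form the chain $S$, and its shapes at $(r,1),\dots,(r,n)$ form the chain $T$.

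\subsection{Capelli operators}
For $I\subseteq[r]$ and $J\subseteq[n]$ of equal size, put
\[
\Delta_{IJ}=\det(x_{ab})_{a\in I,b\in J}\,\det(\partial_{ab})_{a\in I,b\in J}.
\]
This operator is self-adjoint and preserves degree. For a cell $(i,j)$ with $d=\min(i,j)$, put
\[
c^{ij}_k=\sum_{\substack{I\subseteq[i],\ J\subseteq[j]\\|I|=|J|=k}}\Delta_{IJ},
\qquad
C^{ij}(u)=\sum_{k=0}^d(-1)^k\,u^{\underline{d-k}}\,c^{ij}_k,
\]
where $u^{\underline m}=u(u-1)\cdots(u-m+1)$. Thus $c^{ij}_0=1$, and $c_1^{ij}$ is the degree in the variables of $\cP^{ij}$. The classical Capelli identity (see \cite[Section 2.4]{MTV}) identifies $C^{ij}(u)$ with the Capelli determinant of $\gl_d$. So on vectors of shape $\lambda$ at $(i,j)$ we have
\begin{equation}\label{eq:capelli}
C^{ij}(u)=\prod_{s=1}^d\bigl(u-(\lambda_s+d-s)\bigr).
\end{equation}
Hence a line has a shape at $(i,j)$ exactly when it is an eigenline of $c^{ij}_1,\dots,c^{ij}_d$, and the eigenvalues determine the shape.

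\section{Inhomogeneous Gaudin Algebras}

\subsection{Generators}
The algebra $\cA(z;q)\subset U(\gl_r)^{\otimes n}$ is generated by the coefficients of the row determinant
\[
\rdet\Bigl((\partial_u-q_i)\delta_{ik}-\sum_{j=1}^n\frac{E^{(j)}_{ki}}{u-z_j}\Bigr)_{i,k=1}^r.
\]
This agrees with the definition used in \cite{BGW}, by \cite[Theorem 3.1]{CM}. It acts on $\cP$ by $E^{(j)}_{ki}\mapsto x_{kj}\partial_{ij}$. Multiply the determinant by $\prod_j(u-z_j)$, move the powers of $\partial_u$ to the right, and write $v$ for $\partial_u$. By \cite[Theorem 2.1]{MTV}, for all $z$ and $q$ the result acts on $\cP$ as
\begin{equation}\label{eq:B}
B(u,v)=\sum_{|I|=|J|}(-1)^{|I|}\,\Delta_{IJ}\prod_{i\notin I}(v-q_i)\prod_{j\notin J}(u-z_j).
\end{equation}
So the coefficients of $B$ generate the image of $\cA(z;q)$ in $\End\cP$.

For $n=1$ we write $\cA(q)=\cA(0;q)\subset U(\gl_r)$. Formula \eqref{eq:B} is symmetric in rows and columns. At $z=0$ the image is that of $\cA(q)$ acting diagonally, and so at $q=0$ it is that of $\cA(z)\subset U(\gl_n)$. The formula also shows that the image is unchanged by a translation of $z$ or of $q$, and by $(z,q)\mapsto(tz,q/t)$.

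\subsection{}\label{facts}
Let $\RR^n_<$ be the chamber $\{z_1<\dots<z_n\}$. As in \cite{BGW}, the statement of the theorem depends on the following facts, in which $z\in\RR^n_<$ and $q\in\RR^r_<$.
\begin{enumerate}
\item The algebra $\cA(z;q)$ has simple spectrum on $\cP$. The algebra $\cA(q)$ contains the centre of $U(\gl_r)$ and has simple spectrum on each $V^r_\lambda$. See \cite[Lemma 2 and Corollaries 3--6]{FFR}.
\item Let $q(\eps)=(\eps^{r-1}q_1,\eps^{r-2}q_2,\dots,q_r)$. As $\eps\to0$, the algebra $\cA(q(\eps))$ tends to the Gelfand-Tsetlin algebra \cite[Lemma 4]{Ry}. So its eigenlines in $V^r_\lambda$ tend to the lines $G_S$.
\end{enumerate}

\subsection{Limits of eigenlines}\label{ends}
The set $\RR^n_<\times\RR^r_<$ is convex, so the eigenlines of $\cA(z;q)$ fall into continuous families over it.

\begin{lemma}
\begin{enumerate}
\item These families can be labelled $L_A(z,q)$, for $A\in\Mat_{r\times n}(\NN)$, in such a way that $L_A(tz,q)\to\CC x^A$ as $t\to\infty$, for all $(z,q)$.
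\item For each $A$ there are a partition $\lambda$ and continuous families of eigenlines $E_A(q)\subset V^r_\lambda$ of $\cA(q)$ and $E'_A(z)\subset V^n_\lambda$ of $\cA(z)$ with the following property. The limit points of $L_A(z,q)$ lie in $E_A(q)\otimes V^n_\lambda$ as $z\to0$, and in $V^r_\lambda\otimes E'_A(z)$ as $q\to0$. Moreover $L_A(tz,q)\to E_A(q)\otimes E'_A(z)$ as $t\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take \eqref{eq:B} at the parameters $(tz,q)$ and put $u=tz_j$, $v=q_i$. Only the terms with $i\in I$ and $j\in J$ survive. Up to a non-zero scalar their sum is $x_{ij}\partial_{ij}+O(1/t)$, locally uniformly in $(z,q)$. So each family tends to a monomial line, which is locally constant in $(z,q)$ and hence constant. Different families are orthogonal, so each monomial occurs exactly once.

(2) Let $\chi(z,q)$ be the eigenvalue of $B$ on $L_A(z,q)$. At a boundary point of $\RR^n_<\times\RR^r_<$ the limit points of $\chi$ form a connected set, by convexity. They are eigenvalues of $B$ on $\cP_N$, so there is only one. Thus $\chi$ extends continuously to the closure.

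By \ref{facts}(1), the eigenspace of $\chi(0,q)$ has the form $E_A(q)\otimes V^n_\lambda$, with $E_A(q)$ continuous in $q$. Likewise the eigenspace of $\chi(z,0)$ is $V^r_{\lambda'}\otimes E'_A(z)$. Finally $L_A(tz,q)=L_A(z,tq)$, so as $t\to0$ every limit point of this line lies in both eigenspaces. This forces $\lambda=\lambda'$ and gives the last claim.
\end{proof}

\section{Statement of Main Theorem}

\subsection{}
Fix a base point $(z,q)\in\RR^n_<\times\RR^r_<$. We translate it to have positive coordinates, so that the paths $q(\eps)$ and $z(\eps)=(\eps^{n-1}z_1,\dots,z_n)$ stay in the chambers for $0<\eps\le1$. Define tableaux $S(A)$ and $T(A)$ by
\[
G_{S(A)}=\lim_{\eps\to0}E_A(q(\eps)),\qquad G_{T(A)}=\lim_{\eps\to0}E'_A(z(\eps)).
\]
In words, we bring $x^A$ in from $z=\infty$, let $z\to0$, and carry the resulting eigenline of $\cA(q)$ to the Gelfand-Tsetlin limit. This gives $S(A)$. Letting $q\to0$ instead gives $T(A)$. These are the maps $S$ and $T$ of \cite[Section 4]{BGW}.

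\subsection{Main Result}\label{main}

\begin{theorem}[Brochier-Gordon-White]
Let $A\in\Mat_{r\times n}(\NN)$. Then $S(A)=P(A)$ and $T(A)=Q(A)$.
\end{theorem}

In \cite[Section 2]{BGW} the matrix is read by rows, which interchanges the names $P$ and $Q$. Since $S(A)$ has entries in $[r]$, the statement has to be read with $P(A)$ as the tableau of row indices, as it is in \ref{rsk}.

\section{The Local Rule from a Pencil of Capelli Operators}

\subsection{}\label{intervals}
Fix a cell $(i,j)$ with $d=\min(i,j)\ge2$, and write $C=C^{ij}$ and $C'=C^{i-1,j-1}$. Fix $\mu$ and $\nu$, and let $W\ne0$ be the space of vectors with shape $\mu$ at $(i-1,j)$ and shape $\nu$ at $(i,j-1)$. Both partitions have at most $d$ parts, and $\min(\mu_d,\nu_d)=0$. For $1\le s\le d$ put
\[
\lambda^-_s=\max(\mu_s,\nu_s),\qquad\lambda^+_s=\min(\mu_{s-1},\nu_{s-1}),
\]
with $\lambda_1^+=\infty$. The partitions $\lambda$ with $\mu,\nu\prec\lambda$ form the box
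\[
\Lambda=\{\lambda\in\mathbb Z^d:\lambda_s^-\le\lambda_s\le\lambda_s^+\text{ for all }s\}.
\]
Similarly, $\rho\prec\mu,\nu$ implies $\lambda^-_s\le\rho_{s-1}\le\lambda^+_s$ for $2\le s\le d$.

Let $U_s$ be the set of integers from $\lambda_s^-+d-s$ to $\lambda_s^++d-s$. These intervals are disjoint, with $U_1>U_2>\dots>U_d$. By \eqref{eq:capelli} and \ref{shapes}:
\begin{itemize}
\item an eigenvalue of $C(u)$ on $W$ is monic with roots $\lambda_s+d-s\in U_s$, for $1\le s\le d$;
\item an eigenvalue of $C'(u)$ on $W$ is monic with roots $\rho_{s-1}+d-s\in U_s$, for $2\le s\le d$.
\end{itemize}
Here $\lambda$ is the shape of the eigenvector at $(i,j)$ in the first case, and $\rho$ is its shape at $(i-1,j-1)$ in the second. The local rule says that the two roots in $U_s$ are mirror images. We put
\[
p_-(u)=\prod_{s=1}^d(u-\min U_s),\qquad p_+(u)=\prod_{s=2}^d(u-\max U_s).
\]

\subsection{}\label{baxter}
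Every eigenvalue of the pencil spanned by $C$ and $C'$ makes a three-term recurrence solvable on each interval.

\begin{lemma}
Let $\tau\in\RR$, and suppose that $(C(u)+\tau C'(u))\xi=p(u)\xi$ for a non-zero $\xi\in W$. Then for $2\le s\le d$ there is a non-zero function $f$ on $U_s$, extended by zero, such that
\[
p(u)f(u)=p_-(u)f(u-1)+\tau\,p_+(u)f(u+1)\qquad(u\in U_s).
\]
\end{lemma}

\begin{proof}
Write $y=x_{ij}$ and $\partial=\partial_{ij}$. The operators $y,\partial,C,C'$ act on $\cP^{ij}$ and commute with $\gl_{i-1}\oplus\gl_{j-1}$. So we may take $\xi$ in the space $M\subset\cP^{ij}$ of highest weight vectors of weight $(\mu,\nu)$ for this subalgebra. By the branching rule, $M$ has a basis of vectors $\xi_\lambda\in V^i_\lambda\otimes V^j_\lambda$, for $\lambda\in\Lambda$. Let $e_1,\dots,e_d$ be the unit vectors of $\mathbb Z^d$. By the Pieri rule and its dual, $y\xi_\lambda$ is a combination of the $\xi_{\lambda+e_s}$, and $\partial\xi_\lambda$ is a combination of the $\xi_{\lambda-e_s}$.

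Each minor has degree at most one in $y$, and the coefficient of $y$ is the complementary minor. Therefore
\[
C=C_0+yC_1+C_2\partial-yC'\partial,
\]
where $C_0,C_1,C_2$, like $C'$, involve neither $y$ nor $\partial$. Consider $g=e^ye^{-\tau\partial}$, which maps $M$ injectively to formal sums of the $\xi_\lambda$. It satisfies $gy=(y-\tau)g$ and $g\partial=(\partial-1)g$. Substituting these gives
\[
g\,(C+\tau C')=\bigl(C+[y-\tau\partial,\,C]\bigr)\,g.
\]
Apply this to $\xi$, and write $g\xi=\sum F(\lambda)\xi_\lambda$, with $F=0$ off $\Lambda$. Fix $\lambda\in\Lambda$ and $1\le s\le d$, put $u=\lambda_s+d-s$, and take the coefficient of $\xi_\lambda$. By \eqref{eq:capelli}, $C(u)$ is diagonal and kills every $\xi_\kappa$ with $\kappa_s=\lambda_s$. So only $\kappa=\lambda\mp e_s$ contribute on the right, and
\begin{equation}\label{eq:rec}
p(u)F(\lambda)=\alpha\,F(\lambda-e_s)+\tau\beta\,F(\lambda+e_s).
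\end{equation}
The numbers $\alpha$ and $\beta$ depend on $\lambda$ and $s$, but not on $\tau$ or $\xi$.

We find them from the vector $\xi_0=\xi_{\lambda^-}$. It spans the part of $M$ of lowest degree, so it is killed by $\partial$ and is an eigenvector of $C'$. As it does not involve $y$, a count of degrees shows that its shape $\rho$ at $(i-1,j-1)$ has size
\[
|\rho|=|\mu|+|\nu|-|\lambda^-|=\lambda_2^++\dots+\lambda_d^+.
\]
This forces $\rho=(\lambda_2^+,\dots,\lambda_d^+)$. Hence $(C+\tau C')\xi_0=(p_-+\tau p_+)\xi_0$ for every $\tau$, while the coefficients $F_0$ of $g\xi_0=e^y\xi_0$ do not depend on $\tau$. Comparing powers of $\tau$ in \eqref{eq:rec} gives
\[
p_-(u)F_0(\lambda)=\alpha\,F_0(\lambda-e_s),\qquad p_+(u)F_0(\lambda)=\beta\,F_0(\lambda+e_s).
\]
Now $F_0(\lambda^-)=1$, and $p_+(u)\ne0$ whenever $\lambda+e_s\in\Lambda$. By the second equation and induction, $F_0$ vanishes nowhere on $\Lambda$. So \eqref{eq:rec} says that $f=F/F_0$, extended by zero, satisfies
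\[
p(u)f(\lambda)=p_-(u)f(\lambda-e_s)+\tau\,p_+(u)f(\lambda+e_s).
\]
It remains to restrict $f$ to a line in the direction $e_s$ on which it is not identically zero.
\end{proof}

\subsection{}\label{toggle}
Let $\Sigma\subset[0,1]\times\PP(\cP_N)$ be the set of pairs $(\theta,\ell)$ such that $\ell\subset W$ and $\ell$ is an eigenline, for all $u$, of
\begin{equation}\label{eq:pencil}
(1-\theta)C(u)+\theta C'(u)=(1-\theta)u^{\underline d}+\sum_{k=1}^d(-1)^ku^{\underline{d-k}}\bigl((1-\theta)c^{ij}_k-\theta c^{i-1,j-1}_{k-1}\bigr).
\end{equation}

\begin{proposition}
Suppose that $(0,\ell)$ and $(1,\ell')$ lie in one connected component of $\Sigma$. Let $\lambda$ be the shape of $\ell$ at $(i,j)$, and $\rho$ the shape of $\ell'$ at $(i-1,j-1)$. Then the local rule \eqref{eq:rule} holds for $2\le s\le d$.
\end{proposition}

\begin{proof}
Fix $s$. At a point of $\Sigma$ let $p(u)$ be the eigenvalue of \eqref{eq:pencil}. It is a real polynomial, by self-adjointness. Define a symmetric tridiagonal matrix $K$, indexed by $U_s$, by
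\[
K_{uu}=(-1)^{s-1}p(u),\qquad K_{u,u+1}=K_{u+1,u}=\sqrt{\theta(1-\theta)\,p_-(u+1)\,p_+(u)}.
\]
If $u,u+1\in U_s$, then $p_-(u+1)$ and $p_+(u)$ are both non-zero of sign $(-1)^{s-1}$. So $K$ is real, and it varies continuously over $\Sigma$. We claim that it always has corank one.

Let $0<\theta<1$. The determinant of a tridiagonal matrix depends only on its diagonal and on the products of opposite off-diagonal entries. So Lemma~\ref{baxter}, with $\tau=\theta/(1-\theta)$, shows that $K$ is singular. The entries $K_{u,u+1}$ are non-zero, so a vector in the kernel is determined by its first coordinate.

At $\theta=0$ and $\theta=1$ the matrix is diagonal, and we read off its signs from \ref{intervals}. At $\theta=0$ the entry $K_{uu}$ has the sign of $u-(\lambda_s+d-s)$. So one entry is zero and $\lambda_s-\lambda_s^-$ are negative. At $\theta=1$ the polynomial $p$ has no root in $U_1$, and $K_{uu}$ has the sign of $(\rho_{s-1}+d-s)-u$. So one entry is zero and $\lambda_s^+-\rho_{s-1}$ are negative.

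This proves the claim. In a continuous family of real symmetric matrices of constant rank, the number of negative eigenvalues is locally constant. Hence $\lambda_s-\lambda_s^-=\lambda_s^+-\rho_{s-1}$.
\end{proof}

\section{RSK One Cell at a Time}

\subsection{The path}\label{leading}
Fix $A$, and let $N$ be the sum of its entries. For $0<\eps\le1$ and $t>0$ put
\[
\tilde q_i=\eps^{r-i}q_i,\qquad \tilde z_j=t\,\eps^{r(n-j)}z_j,\qquad \tau_{ij}=\tilde q_i\tilde z_j,\qquad L(\eps,t)=L_A(\tilde z,\tilde q).
\]
By Lemma~\ref{ends}, the line $L(\eps,t)$ extends continuously to $t\in[0,\infty]$, with
\begin{equation}\label{eq:endpoints}
L(\eps,\infty)=\CC x^A,\qquad L(\eps,0)=E_A(q(\eps))\otimes E'_A(z(\eps^r)).
\end{equation}

\begin{lemma}
For each cell $(a,b)$, the line $L(\eps,t)$ is an eigenline of an operator
\[
H_{ab}=\sum_{k=0}^{\min(r-a,\,n-b)}(-1)^kw_k\bigl(c^{a+k,b+k}_{k+1}+O(\eps)\bigr).
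\]
The weights $w_k$ are positive, have sum $1$, and satisfy $w_{k-1}/w_k=\tau_{a+k,b+k}$. The error terms do not depend on $t$.
\end{lemma}

\begin{proof}
Take the coefficient of $v^{a-1}u^{b-1}$ in \eqref{eq:B}, and discard the scalar term $I=J=\emptyset$. Let $|I|=k+1$. The coefficient of $v^{a-1}$ in $\prod_{i\notin I}(v-\tilde q_i)$ is zero if $a+k>r$. Otherwise it is $(-1)^{r-a-k}$ times the sum of all products of $r-a-k$ distinct $\tilde q_i$ with $i\notin I$. The product $\tilde q_{a+k+1}\cdots\tilde q_r$ occurs exactly when $I\subseteq[a+k]$, and every other product is $O(\eps)$ times this one. The same holds for $J$ and $\tilde z$. So, up to an overall scalar, we obtain $H_{ab}$ with $w_k$ proportional to $\tilde q_{a+k+1}\cdots\tilde q_r\,\tilde z_{b+k+1}\cdots\tilde z_n$.
\end{proof}

The weights, and hence the operators $H_{ab}$, also extend continuously to $t\in[0,\infty]$.

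\subsection{The passages}\label{passages}
Number the cells column by column, so that $(i,j)$ has number $m=i+r(j-1)$. Then $\tau_{ij}=q_iz_j\,t\,\eps^{rn-m}$. Let $Y_m$ be the set of the first $m$ cells. Call $(e,f)\in Y_m$ a \emph{border cell} of $Y_m$ if $(e+1,f+1)\notin Y_m$. We cut the path at the times
\[
t_0=\infty,\qquad t_m=\eps^{m+\frac12-rn}\quad(0<m<rn),\qquad t_{rn}=0.
\]

Let $(i,j)$ be the $m$th cell, let $t\in[t_m,t_{m-1}]$, and put $\theta=\tau_{ij}/(1+\tau_{ij})$. As $\eps\to0$, we have $\theta\to1$ at $t_{m-1}$ and $\theta\to0$ at $t_m$. Uniformly on the interval, $\tau_{ab}\to0$ for the cells in $Y_{m-1}$ and $\tau_{ab}\to\infty$ for the cells outside $Y_m$. So, moving down a diagonal, the weights in Lemma~\ref{leading} grow by an unbounded factor on each step to a cell of $Y_{m-1}$, and shrink by an unbounded factor on each step to a cell outside $Y_m$. Up to signs, and errors which tend to zero uniformly in $t$, the operators $H_{ab}$ are therefore the following.
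\begin{enumerate}
\item[(a)] For $(a,b)\notin Y_{m-1}$, the operator $H_{ab}$ is $c_1^{ab}$.
\item[(b)] For a border cell $(e,f)\neq(i,j)$ of $Y_m$ and $1\le k\le\min(e,f)$, the operator $H_{e-k+1,f-k+1}$ is $c_k^{ef}$.
\item[(c)] For $2\le k\le\min(i,j)$, the operator $H_{i-k+1,j-k+1}$ is $(1-\theta)c^{ij}_k-\theta c^{i-1,j-1}_{k-1}$.
\end{enumerate}

By compactness we can choose a sequence $\eps\to0$ along which, for every $m$, the line $L(\eps,t_m)$ tends to a line $\ell_m$, and the curve
\[
\{(\theta,L(\eps,t)):t_m\le t\le t_{m-1}\}\subset[0,1]\times\PP(\cP_N)
\]
tends to a compact set $\Gamma_m$ in the Hausdorff metric. Being a limit of connected sets, $\Gamma_m$ is connected. It contains $(1,\ell_{m-1})$ and $(0,\ell_m)$. For every $(\theta,\ell)\in\Gamma_m$, the line $\ell$ is an exact eigenline of the limiting operators in (a), (b) and (c).

\subsection{}
We can now compare the lines $\ell_m$ with the shapes $\lambda^{ab}=\lambda^{ab}(A)$ of \ref{rsk}.

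\begin{proof}[Proof of Theorem \ref{main}]
We prove the following by induction on $m$.
\begin{quote}
$(*_m)$ The line $\ell_m$ has shape $\lambda^{ab}$ at every border cell $(a,b)$ of $Y_m$, and $c_1^{ab}$ acts on it by $|\lambda^{ab}|$ for every cell $(a,b)\notin Y_m$.
\end{quote}
This holds for $m=0$, because $\ell_0=\CC x^A$.

Assume $(*_{m-1})$, and let $(i,j)$ be the $m$th cell. The operators in (a) and (b) do not depend on $\theta$ and have finitely many eigenvalues on $\cP_N$. Their eigenvalues are therefore constant on the connected set $\Gamma_m$. Every border cell of $Y_m$ other than $(i,j)$ is a border cell of $Y_{m-1}$, so this proves $(*_m)$ at all cells except $(i,j)$. By (a), and (c) at $\theta=0$, the line $\ell_m$ has some shape $\lambda$ at $(i,j)$, and $|\lambda|=|\lambda^{ij}|$. We must show that $\lambda=\lambda^{ij}$.

If $\min(i,j)=1$, both partitions have at most one part and we are done. Otherwise $(i-1,j)$ and $(i,j-1)$ are border cells of $Y_m$. So all the lines of $\Gamma_m$ have the shapes $\mu=\lambda^{i-1,j}$ and $\nu=\lambda^{i,j-1}$ at these cells. They are eigenlines of \eqref{eq:pencil}, by (a) for the term $k=1$ and by (c) for the others. Thus $\Gamma_m\subset\Sigma$. Also $(i-1,j-1)$ is a border cell of $Y_{m-1}$, so $\ell_{m-1}$ has shape $\rho=\lambda^{i-1,j-1}$ there. Proposition~\ref{toggle} and the local rule \eqref{eq:rule} now give $\lambda_s=\lambda^{ij}_s$ for $s\ge2$. The sizes agree, so $\lambda=\lambda^{ij}$. This completes the induction.

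By \eqref{eq:endpoints} we have $\ell_{rn}=G_{S(A)}\otimes G_{T(A)}$. The border cells of $Y_{rn}$ are those of the last column and the last row. So $(*_{rn})$ and \ref{shapes} give
\[
S(A)=(\lambda^{1n}\prec\dots\prec\lambda^{rn})=P(A),\qquad T(A)=(\lambda^{r1}\prec\dots\prec\lambda^{rn})=Q(A).\qedhere
\]
\end{proof}

\end{document}
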